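\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Prob}{\operatorname{\mathbb{P}}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{The number of unlabeled connected graphs\\ and the distribution of their automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotic number of unlabeled connected graphs with $n$ vertices and $m$ edges in the whole range between Otter's theorem on trees and Wright's theorem on graphs dense enough to be asymmetric. This is the unlabeled counterpart of the formula of Bender, Canfield and McKay. Both formulas are special cases of one estimate for the sum of $|\aut G|^{-s}$, which we prove uniformly for $0\le s\le\infty$. From it we obtain the limiting distribution of the number of automorphisms of a random connected graph, labeled or unlabeled. It is log-normal below $m=\frac n4(\log n+2\log\log n)$, and at this threshold it becomes a power of two with a Poisson exponent. The proof combines generating functions for rooted trees with a probabilistic analysis of the kernel.
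\end{abstract}

\noindent\textbf{Keywords:} connected graph, unlabeled enumeration, P\'olya tree, automorphism group, kernel, central limit theorem

\section{Introduction}

How many connected graphs are there with $n$ vertices and $m$ edges? Let $c(n,m)$ be the answer for labeled graphs and $u(n,m)$ the answer up to isomorphism, and call $k=m-n$ the \emph{excess}. The quotient $n!\,u(n,m)/c(n,m)$ is the expected number of automorphisms of a random labeled connected graph, so finding $u(n,m)$ is a problem about symmetry. In this paper we determine $u(n,m)$ asymptotically, together with the limiting distribution of the number of automorphisms.

The labeled problem was solved by Wright for $k=o(n^{1/3})$ \cite{W77,W80}, by {\L}uczak for $k=o(n)$ \cite{L90}, and by Bender, Canfield and McKay in general \cite{BCM} (other approaches: \cite{PW,HS}; a complete expansion for linear excess: \cite{dP}). The unlabeled problem is understood at its two ends. Otter \cite{Otter} counted trees, and the same classical methods apply to any fixed excess. At the other end, almost all graphs are asymmetric \cite{ER}. More precisely, Wright \cite{W71} showed that the number of all unlabeled graphs is asymptotically $1/n!$ times the number of labeled ones if and only if $\min\{m,\binom n2-m\}/n-\frac12\log n\to\infty$. Almost all such graphs are connected, so $u(n,m)\sim c(n,m)/n!$ there. Sparser unlabeled graphs were studied in \cite{W74,L91}, but they typically have many isolated vertices, and these results do not count the connected ones. To our knowledge, no asymptotic formula for $u(n,m)$ was known in between, for instance for $m=2n$.

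The number of automorphisms of a random tree is asymptotically log-normal. This was proved by Isaev, Southwell and Zhukovskii for labeled trees \cite{ISZ} and by Olsson and Wagner for Galton--Watson and P\'olya trees \cite{OW}. For sparse graphs with cycles, there are results on asymmetry (regular graphs: \cite{Bol}; given degrees: \cite{MW,BGS}) and descriptions of the typical automorphisms of the 2-core of an Erd\H{o}s--R\'enyi graph \cite{L88,LM,VZ,AKM}. Statements about typical labeled graphs are not enough to find $u(n,m)$, since rare graphs with large groups can dominate an expectation.

Our starting point is the device used in \cite{OW} of weighting each object by a power of its number of automorphisms. For $0\le s\le\infty$, let
\[
Z_s(n,m)=\sum_G|\aut G|^{-s},
\]
where the sum is over unlabeled connected simple graphs with $n$ vertices and $m$ edges. We read $j^{-\infty}$ as $1$ for $j=1$ and as $0$ for $j>1$. Table~\ref{tab} lists the main special cases. For finite $s$, we write $\cG_s(n,m)$ for the random graph that equals $G$ with probability $|\aut G|^{-s}/Z_s(n,m)$. It is the uniform unlabeled connected graph when $s=0$, and the isomorphism class of the uniform labeled one when $s=1$.

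\begin{table}[b]
\centering
\begin{tabular}{|c|l|}\hline
Quantity & Meaning, for connected graphs with $n$ vertices and $m$ edges\\ \hline
$Z_0$ & number of unlabeled graphs\\
$n!\,Z_1$ & number of labeled graphs\\
$Z_2/Z_1^2$ & probability that two random labeled graphs are isomorphic\\
$Z_\infty$ & number of unlabeled asymmetric graphs\\ \hline
\end{tabular}
\caption{Special cases covered by Theorem~\ref{thm:main}}
\label{tab}
\end{table}

The corresponding generating function of rooted unlabeled trees is
\[
T(x)=T(x,s)=\sum_B w_B,\qquad w_B=|\aut B|^{-s}x^{|B|}.
\]
We denote its radius of convergence by $\rho=\rho(s)$. With $D=x\,\partial/\partial x$, we define $H=H(x,s)$, $a$ and $b$ by
\begin{equation}\label{eq:T}
T=x\exp(T+H),\qquad a=1+DH,\qquad b=D^2H.
\end{equation}
For $s=1$ we have $H=0$. For $s=0$, $T$ is the generating function $P(x)$ of P\'olya trees, $H=\sum_{j\ge2}P(x^j)/j$ and $\rho=0.33832\ldots$. Finally, we need four functions of a parameter $\lambda>0$:
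\[
\tau=\frac{\lambda}{e^\lambda-1},\qquad
\kappa=\frac\lambda2+\tau-1,\qquad
\omega=1-\frac{\kappa}{(1-\tau)(\lambda+\tau-1)},\qquad
\Lambda=\frac{\lambda^2}4+\frac{\lambda(1+\tau)}2 .
\]

\subsection{Results}

Our main result is the following formula. Its range of validity overlaps that of Wright's theorem.

\begin{theorem}\label{thm:unl}
Let $k=m-n\to\infty$ with $m\le n\log n$. Put $a(x)=1+\sum_{j\ge2}x^jP'(x^j)$, and let $\lambda>0$ and $x\in(0,\rho(0))$ be the unique solution of $P(x)=\tau$ and $n\kappa=k\,a(x)$. Then
\[
u(n,m)\sim\frac1{2\pi n}\sqrt{\frac{1-\tau}{(\lambda+\tau-1)Q}}\;
\exp\left(-\Lambda\,\frac{1-2P(x^2)}{1-P(x^2)}\right)
\left(\frac{k}{e\lambda\kappa}\right)^{k}x^{-n},
\]
where $Q=\omega+\kappa xa'(x)/a(x)^2$.
\end{theorem}

It is the case $s=0$ of a more general statement.

\begin{theorem}\label{thm:main}
Let $k=m-n\to\infty$ with $m\le n\log n$. Let $\lambda>0$ and $x\in(0,\rho(s))$ be the unique solution of
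\begin{equation}\label{eq:saddle}
T(x,s)=\tau,\qquad n\kappa=k\,a(x,s),
\end{equation}
and put $Q=\omega+\kappa b/a^2$, $p=T(x^2,2s)$ and $\beta=\Lambda p/(1-p)$. Then, uniformly for $0\le s\le\infty$,
\begin{equation}\label{eq:main}
Z_s(n,m)\sim\frac1{2\pi n}\sqrt{\frac{1-\tau}{(\lambda+\tau-1)Q}}\;
\exp\Big(-\Lambda+(2^{1-s}-1)\beta\Big)
\left(\frac{k}{e\lambda\kappa}\right)^{k}x^{-n}.
\end{equation}
\end{theorem}

For $s=1$ we have $\kappa=k/n$ and $x=\tau e^{-\tau}$, and \eqref{eq:main} becomes the formula of Bender, Canfield and McKay, which our proof does not use. The case $s=2$ answers, for connected graphs, the question that Olsson \cite{Ols} studied for trees. The simpler case of fixed $k$ is given in Lemma~\ref{lem:fixed}.

Since \eqref{eq:main} is uniform in $s$, it describes the Laplace transform of $\log|\aut\cG_s(n,m)|$. This lets us follow the log-normal law from trees to the point where the symmetries disappear.

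\begin{theorem}\label{thm:dist}
Fix $0\le s<\infty$ and let $n\le m\le n\log n$. Put $d=2m/n$ and $\gamma_n=nd^2e^{-2d}$.
\begin{enumerate}
\item[(a)] If $\gamma_n\to\infty$, then
\[
\frac{\log|\aut\cG_s(n,m)|-\mu n}{\sigma\sqrt n}\xrightarrow{d}\mathrm N(0,1),
\]
where $\mu$ and $\sigma^2$ are the functions of $s$ and $m/n$ given in \eqref{eq:musigma}. Both lie between positive constant multiples of $d^2e^{-2d}$.
\item[(b)] If $\gamma_n\to\gamma\in[0,\infty)$, then $\log_2|\aut\cG_s(n,m)|$ converges in distribution to a Poisson variable with mean $2^{-s}\gamma$.
\end{enumerate}
\end{theorem}

Connected graphs thus become asymmetric at half the number of edges that unrestricted graphs need.

\begin{corollary}\label{cor:thr}
Let $n\le m\le n\log n$ and write $m=\frac n4(\log n+2\log\log n+y_n)$. Then $u(n,m)\sim c(n,m)/n!$ if and only if $y_n\to\infty$. If $y_n\to y\in\mathbb R$, then $n!\,u(n,m)/c(n,m)\to\exp(e^{-y}/8)$, and the probability that a uniform connected graph is asymmetric tends to $\exp(-e^{-y}/8)$ in the labeled case and to $\exp(-e^{-y}/4)$ in the unlabeled case.
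\end{corollary}

The log-normal law also carries over to the giant component.

\begin{corollary}\label{cor:giant}
Fix $c>1$ and let $\mathcal C_n$ be the largest component of $G(n,c/n)$. There are positive constants $\mu_c$ and $\sigma_c^2$ such that $(\log|\aut\mathcal C_n|-\mu_cn)/\sqrt n\xrightarrow{d}\mathrm N(0,\sigma_c^2)$.
\end{corollary}

Section~\ref{sec:prel} collects facts about rooted trees and the results that we quote. Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:unl}, is proved in Section~\ref{sec:count}. We deduce Theorem~\ref{thm:dist} and Corollary~\ref{cor:thr} in Section~\ref{sec:aut}, and Corollary~\ref{cor:giant} in Section~\ref{sec:giant}.

\section{Preliminaries}\label{sec:prel}

In this section and the next, $s$ may depend on $n$. The constants called $C$, and those implied by $O$, $\gtrsim$ and $\asymp$, do not depend on $s$, $n$ or $m$. We write $(z)_j$ for the falling factorial.

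A rooted tree whose distinct root branches $B_i$ occur $m_i$ times has $\prod_i m_i!\,|\aut B_i|^{m_i}$ automorphisms. As in \cite{OW}, this gives $T=x\prod_B e_s(w_B)$, where $e_s(w)=\sum_{j\ge0}j!^{-s}w^j$. Hence
\begin{equation}\label{eq:H}
H(x,s)=\sum_B\big(\log e_s(w_B)-w_B\big)=\Big(2^{-s}-\frac12\Big)x^2+O(x^3).
\end{equation}
There are at most $\frac1j\binom{2j-2}{j-1}$ rooted trees of size $j$, and the generating function of asymmetric rooted trees has radius of convergence $0.3972\ldots$ \cite{HRS}. Therefore $1/4\le\rho(s)<2/5$ for all $s$.

\begin{lemma}\label{lem:trees}
The function $H$ is analytic for $|x|<0.45$. Together with its derivatives in $x$, it is continuous in $s\in[0,\infty]$ and smooth in $s\in[0,\infty)$. We have $a\asymp1$ on $[0,\rho]$. Uniformly in $s$, the function $T$ is amenable to singularity analysis, with
\begin{equation}\label{eq:sing}
T(x)=1-\sqrt{2a(\rho)(1-x/\rho)}+O(|1-x/\rho|),
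\end{equation}
and for all $j\ge1$,
\begin{equation}\label{eq:coef}
[x^j]\,T\asymp\rho^{-j}j^{-3/2},\qquad [x^j]\,(1-T)^{-2}=O(\rho^{-j}).
\end{equation}
\end{lemma}

\begin{proof}
For $|x|\le0.45$ we have $|e_s(w_B)-1|\le9/11$, so the term of $B$ in \eqref{eq:H} is $O(|x|^{2|B|})$. Differentiation in $s$ only introduces factors polynomial in $|B|$. As $4\cdot0.45^2<1$, all these series converge uniformly.

For $w>0$ we have $we_s'(w)/e_s(w)\ge1-1/e_s(w)\ge w-w^2$. Thus, for $0\le x\le2/5$,
\[
a\ge1-\sum_B|B|\,x^{2|B|}\ge1-\frac{x^2}{\sqrt{1-4x^2}}>0.7 .
\]
Differentiating \eqref{eq:T} gives $(1-T)\,DT/T=a$, so $T<1$ on $(0,\rho)$. If $T(\rho)<1$, the implicit function theorem would continue $T$ past $\rho$, contrary to Pringsheim's theorem. So $T(\rho)=1$, and $\rho$ is the unique root of $xe^H=1/e$ in $(0,2/5)$. This root is simple, so it is continuous in $s$, and smooth for finite $s$.

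Since $T$ is the Cayley tree function evaluated at $xe^H$, we obtain \eqref{eq:sing}. As $T=x+x^2+\cdots$, we have $|T|<1$ on the rest of the disc $|x|\le\rho$, so $T$ and $1/(1-T)$ continue analytically there. All of this is uniform because $[0,\infty]$ is compact. Singularity analysis \cite[Chapter VI]{FS} now gives \eqref{eq:coef}. For small $j$ we use that $[x^j]T\ge1$, because of the path.
\end{proof}

Let $\varphi(z)=2(e^z-1-z)/z^2$. Direct calculation gives
\begin{equation}\label{eq:phi}
\tau\varphi(\lambda)=\frac{2(1-\tau)}\lambda=1-\frac{2\kappa}\lambda,\qquad
\delta:=\frac{\lambda\varphi'(\lambda)}{\varphi(\lambda)}=\frac{2\kappa}{1-\tau}.
\end{equation}
Given $\lambda$, define $x$ by $T(x)=\tau$, and let $\mathcal B$ be the random tree with $\Prob(\mathcal B=B)=w_B/\tau$. Then $\E|\mathcal B|=a/(1-\tau)$, so the second equation in \eqref{eq:saddle} says that $n/k=2\E|\mathcal B|/\delta$. As $\lambda$ runs from $0$ to $\infty$, $\delta$ increases from $0$ to $\infty$ and $\E|\mathcal B|$ decreases to $1$. Hence \eqref{eq:saddle} has exactly one solution for every $k>0$. By Lemma~\ref{lem:trees}, it satisfies
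\begin{equation}\label{eq:orders}
x\asymp\tau\asymp(1+\lambda)e^{-\lambda},\quad
1-\tau\asymp\min\{1,\lambda\},\quad
\frac kn\asymp\kappa\asymp\lambda(1-\tau),\quad
1-\frac x\rho\asymp(1-\tau)^2 .
\end{equation}
In particular, $\lambda=O(\log k)$ under the assumptions of Theorem~\ref{thm:main}.

It is convenient to differentiate with respect to $g=\log\tau-\tau=\log x+H$. With primes denoting derivatives in $\lambda$, we have $\lambda\tau'=-\tau(\lambda+\tau-1)$, and so $(\lambda\kappa)'=-\lambda g'=(1-\tau)(\lambda+\tau-1)$. It follows that
\begin{equation}\label{eq:dg}
\frac{d\log(\lambda\kappa)}{dg}=-\frac1\kappa,\qquad \frac{d\log\kappa}{dg}=-\frac\omega\kappa .
\end{equation}

Besides the bounded differences inequalities for independent variables and for random permutations \cite{McD}, we use the following two results.

\begin{theorem}[\cite{McKay}]\label{thm:mckay}
Let $2\ell$ points be divided into cells of sizes $d_i\le\Delta$, where $\Delta^4=o(\ell)$, and put $\nu=\sum_i(d_i)_2/(2\ell)$. The multigraph on the cells given by a uniformly random perfect matching of the points is simple with probability $\exp(-\nu/2-\nu^2/4+O(\Delta^4/\ell))$.
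\end{theorem}

\begin{theorem}[\cite{MRS}]\label{thm:laplace}
If $\E e^{\theta X_n}\to e^{\theta^2/2}$ for all $\theta>0$, then $X_n\xrightarrow{d}\mathrm N(0,1)$.
\end{theorem}

\section{The number of connected graphs}\label{sec:count}

We first write $Z_s(n,m)$ as the product of an explicit factor, a local probability and an expectation over random multigraphs. Most of the work goes into the expectation, where we must show that highly symmetric graphs contribute little even though they are weighted by the size of their group. Until Section~\ref{sec:fixed} we make the assumptions of Theorem~\ref{thm:main}, and we put
\[
L=\log k,\qquad h_0=L^{25},\qquad \Delta=e^{\sqrt L}.
\]
Note that $\Lambda=O(L^2)$. We call a quantity \emph{negligible} if it is $O(\exp(-L^j))$ for every fixed $j$.

\subsection{Decorated kernels}

The \emph{kernel} of a connected graph of excess $k\ge1$ is obtained by repeatedly deleting leaves and then suppressing the vertices of degree two \cite{W77,JKLP}. It is a multigraph of minimum degree at least three, with $v\le2k$ vertices and $\ell=v+k\le3k$ edges. We describe such a multigraph by its half-edges $1,\dots,2\ell$. The edges form a perfect matching $\alpha$, and the vertices form a partition $\pi$ into $v$ blocks of size at least three. Its automorphisms are the permutations of the half-edges that preserve $\alpha$ and $\pi$.

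A \emph{word} is a finite, possibly empty, sequence of rooted unlabeled trees. A \emph{decoration} assigns a tree to each vertex and a word to each edge, the word being reversed when the edge is read in the opposite direction. Its \emph{size} is the total number of vertices in all its trees $B$, and its \emph{weight} is $\prod|\aut B|^{-s}$. We obtain a multigraph by subdividing each edge once for each letter of its word and attaching all the trees by their roots. Let $\Gamma$ be the group of automorphisms of the kernel that preserve the decoration.

A connected simple graph $G$ arises from exactly $(2\ell)!/|\Gamma|$ decorated kernels, and we have $|\aut G|=|\Gamma|\prod|\aut B|$. So if each decorated kernel is given a mass equal to its weight divided by $(2\ell)!$, then $Z_s(n,m)$ is the sum of mass times $|\Gamma|^{1-s}$ over those of size $n$ that give a connected simple graph.

Put $\psi=\varphi-1$. There are $(2\ell-1)!!=(2k-1)!!\,2^vv!\binom{k+v-1/2}{v}$ matchings and $\frac{(2\ell)!}{2^vv!}[z^{2k}]\psi(z)^v$ partitions. The total mass of all decorated kernels of size $n$ and excess $k$, connected or not, is therefore $(2k-1)!!\,[x^nz^{2k}]\Phi(x,z)$, where
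\begin{equation}\label{eq:Phi}
\Phi(x,z)=\sum_{v\ge0}\binom{k+v-\frac12}{v}\frac{\psi(z)^vT^v}{(1-T)^{v+k}}
=\big(1-T\varphi(z)\big)^{-k}\Big(1-\frac{T\psi(z)}{1-T}\Big)^{-1/2}.
\end{equation}
For $s=1$ this is de Panafieu's formula for labeled multigraphs \cite{dP}.

Now let $x$ and $\lambda$ solve \eqref{eq:saddle}. Choose a random number $V$ with $\Prob(V=v)$ proportional to the $v$-th term of $\Phi(x,\lambda)$. Given $V=v$, choose independently
\begin{itemize}
\item degrees $d_1,\dots,d_v$, each Poisson with parameter $\lambda$ and conditioned to be at least $3$;
\item $v$ copies of $\mathcal B$;
\item $\ell=v+k$ words, each equal to $B_1\cdots B_j$ with probability $(1-\tau)w_{B_1}\cdots w_{B_j}$.
\end{itemize}
We call all of this the \emph{data}. Let $N$ be its total size and $M=\sum_i(d_i-2)$. The pair $(N,M)$ has probability generating function $\Phi(xy,\lambda z)/\Phi(x,\lambda)$. On the event
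\[
\cE=\{N=n,\ M=2k\}
\]
we have $\sum_id_i=2\ell$. We then give vertex $i$ a set of $d_i$ \emph{slots}, and place the $2\ell$ ends of the words in the slots by a uniformly random bijection. After the half-edges are numbered at random, the result is a decorated kernel with probability proportional to its mass. In particular, given $\cE$ and $V$, the matching $\alpha$ and the partition $\pi$ are uniform and independent. Writing $\cS$ for the event that the resulting graph is simple, we have
\begin{equation}\label{eq:exact}
Z_s(n,m)=\frac{(2k-1)!!\,\Phi(x,\lambda)}{x^n\lambda^{2k}}\;\Prob(\cE)\;
\E\big(|\Gamma|^{1-s};\,\cS,\text{ connected}\bigm|\cE\big).
\end{equation}
By \eqref{eq:phi} and Stirling's formula, the first factor satisfies
\begin{equation}\label{eq:first}
\frac{(2k-1)!!\,\Phi(x,\lambda)}{x^n\lambda^{2k}}\sim\sqrt{\frac{\lambda(1-\tau)}\kappa}\left(\frac k{e\lambda\kappa}\right)^kx^{-n}.
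\end{equation}

\subsection{A local limit theorem}

The next lemma allows both $\lambda\to0$ and $\lambda\to\infty$.

\begin{lemma}\label{lem:llt}
We have
\[
\Prob(\cE)\sim\frac1{2\pi k}\sqrt{\frac{\kappa^3}{\lambda(\lambda+\tau-1)a^2Q}}
\qquad\text{and}\qquad \Prob(\cE)\gtrsim\frac{(1-\tau)^2}k .
\]
\end{lemma}

\begin{proof}
Let $U$ be independent of $\mathcal B$, with probability generating function $\varphi(\lambda z)/\varphi(\lambda)$. Thus $U+2$ is a Poisson variable conditioned to be at least $2$, and $\E U=\delta\asymp\lambda$. Let $(X,W)$ be the sum of a random number of independent copies of $(|\mathcal B|,U)$, this number being geometric on $\{0,1,\dots\}$ with mean $R=(1-\tau)/\kappa\asymp1/\lambda$. By \eqref{eq:phi}, the generating function of $(X,W)$ is proportional to $(1-T(xy)\varphi(\lambda z))^{-1}$, and its mean is $(a/\kappa,2)=(n/k,2)$.

By \eqref{eq:Phi}, $(N,M)$ is the sum of $k$ independent copies of $(X,W)$ and one more independent non-negative vector. The mean of the latter is at most $(n/k,2)$, because $1-T\varphi=(1-T)(1-T\psi/(1-T))$. Let $\Sigma$ be the covariance matrix of $(X,W)$. We first prove that
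\begin{equation}\label{eq:llt}
\Prob(\cE)\sim\frac1{2\pi k\sqrt{\det\Sigma}} .
\end{equation}

Normalize by setting
\[
(X^*,W^*)=\begin{cases}(\lambda^2X,\;W)&\text{if }\lambda\le1,\\ (\sqrt\lambda\,X,\;W-\delta X)&\text{if }\lambda>1.\end{cases}
\]
By \eqref{eq:coef}, $\Prob(|\mathcal B|=j)\asymp j^{-3/2}(x/\rho)^{j-1}$. For $r=1,2,3$ we thus have $\E|\mathcal B|^r=O(\lambda^{1-2r})$ and $\E U^r=O(\lambda)$ if $\lambda\le1$, while $\E(|\mathcal B|-1)^r=O(\tau)$ and $\E|U-\delta|^r=O(\lambda^{r/2})$ if $\lambda>1$. In both cases $(X^*,W^*)$ has bounded second moments, and its third absolute moments are $O(\sqrt{1+\lambda})=o(\sqrt k)$. The extra vector is bounded in mean after the same linear map.

Let $\chi_1(\theta)$, $\chi_2(\vartheta)$ and $\chi(\theta,\vartheta)$ be the characteristic functions of $|\mathcal B|$, $U$ and $(X,W)$. Then
\[
|\chi|^{-1}=|1+R(1-\chi_1\chi_2)|\ge1+R\re(1-\chi_1\chi_2).
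\]
For $|\vartheta|\le\pi$ we have
\begin{equation}\label{eq:chi2}
\re(1-\chi_1\chi_2)\ge1-|\chi_2|\gtrsim\min\{1,\lambda\vartheta^2\}.
\end{equation}
For bounded $\lambda$ this holds since $\Prob(U=0)\Prob(U=1)\gtrsim\lambda$. For large $\lambda$, comparison with an unconditioned Poisson variable gives $1-|\chi_2|^2\ge1-e^{-2\lambda(1-\cos\vartheta)}-O(\vartheta^2\lambda^3e^{-\lambda})$.

If $\lambda\le1$, we use the domain $|\theta|,|\vartheta|\le\pi$ and put $\theta^*=\theta/\lambda^2$. The tree sizes up to $\min\{\pi/|\theta|,\lambda^{-2}\}$ show that
\[
\re(1-\chi_1\chi_2)\ge\Prob(U=0)\,\E\big(1-\cos(\theta|\mathcal B|)\big)\gtrsim\theta^2\min\{|\theta|^{-3/2},\lambda^{-3}\}.
\]
Together with \eqref{eq:chi2}, this gives
\begin{equation}\label{eq:small}
|\chi|^{-1}-1\gtrsim\vartheta^2+\min\{\theta^{*2},|\theta^*|^{1/2}\}.
\end{equation}

If $\lambda>1$, we let $\eta=\theta+\delta\vartheta$, use the fundamental domain $|\eta|,|\vartheta|\le\pi$ and put $\theta^*=\eta/\sqrt\lambda$. We have
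\[
\re(1-\chi_1\chi_2)\ge\Prob(|\mathcal B|=1)\re(1-e^{i\theta}\chi_2)\gtrsim|1-e^{i\theta}\chi_2|^2
\]
and $e^{i\theta}\chi_2=e^{i\eta}+O(\sqrt\lambda\,|\vartheta|)$. Using this when $|\eta|$ exceeds a large multiple of $\sqrt\lambda\,|\vartheta|$, and \eqref{eq:chi2} otherwise, we get
\begin{equation}\label{eq:large}
|\chi|^{-1}-1\gtrsim\min\{1/\lambda,\;\vartheta^2+\theta^{*2}\}.
\end{equation}

In both cases $\theta X+\vartheta W=\theta^*X^*+\vartheta W^*$. Near the origin, \eqref{eq:small} and \eqref{eq:large} show that the eigenvalues of the covariance matrix of $(X^*,W^*)$ are bounded away from zero. Passing to a subsequence, we may assume that this matrix converges and that only one of the two cases occurs. In the Fourier inversion formula for $\Prob(\cE)$, substitute $(t_1,t_2)=\sqrt k\,(\theta^*,\vartheta)$. By the moment bounds, the integrand converges pointwise to the Gaussian one. If $\lambda\le1$ and $k\ge8$, it is $O\big((1+|t_1|^{1/2}+t_2^2)^{-8}\big)$ by \eqref{eq:small}, because $(1+z/k)^k$ increases with $k$. If $\lambda>1$, it is at most $\exp(-\min\{k/\lambda,t_1^2+t_2^2\}/C)$ on a domain of area $O(k)$, and $ke^{-k/(C\lambda)}\to0$. Dominated convergence proves \eqref{eq:llt}. We also see that $\det\Sigma\asymp\lambda^{-4}$ for $\lambda\le1$ and $\det\Sigma\asymp\lambda^{-1}$ for $\lambda>1$, which gives the lower bound on $\Prob(\cE)$.

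It remains to compute the determinant. The matrix $\Sigma$ is the Hessian in $(\xi,\zeta)$, at $(\log x,\log\lambda)$, of
\begin{equation}\label{eq:Psi}
\Psi(\xi,\zeta,s)=-\log\big(1-T(e^\xi,s)\varphi(e^\zeta)\big).
\end{equation}
From $z\varphi'(z)=2(e^z-1)/z-2\varphi(z)$ and \eqref{eq:phi} we find $\Psi_{\zeta\zeta}=\lambda(\lambda+\tau-1)/\kappa$. Along the curve $T(x)=\tau(\lambda)$ we have $\Psi_\zeta=2$ and $\Psi_\xi=a/\kappa$. Differentiating along this curve, where $dg/d\xi=a$, and using \eqref{eq:dg}, we obtain
\[
\frac{\det\Sigma}{\Psi_{\zeta\zeta}}=\Psi_{\xi\xi}-\frac{\Psi_{\xi\zeta}^2}{\Psi_{\zeta\zeta}}=\frac{d}{d\xi}\,\frac a\kappa=\frac b\kappa+\frac{a^2\omega}{\kappa^2}=\frac{a^2Q}{\kappa^2}.\qedhere
\]
\end{proof}

Put $\nu=\lambda/(1-\tau)$. We call data in $\cE$ \emph{typical} if $\max_i d_i\le\Delta$ and each quantity on the left below is within $k^{-1/4}$ of the value on the right.
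\begin{center}
\begin{tabular}{ll}
$\sum_i(d_i)_2/(2\ell)$ & $\nu$\\
the proportion of empty words & $1-\tau$\\
the proportion of words of length one & $\tau(1-\tau)$\\
the proportion of palindromes of length at least two & $(1-\tau^2)\,p/(1-p)$\\
the proportion of pairs of words that are equal and non-empty & $(1-\tau)^2p/(1-p)$
\end{tabular}
\end{center}
In the last line we count the $4\ell(\ell-1)$ ways to choose two words in order, with a reading direction for each.

\begin{lemma}\label{lem:typical}
Given $\cE$, the probability that the data are not typical is negligible.
\end{lemma}

\begin{proof}
Fix $V=v\le2k$, without conditioning on $\cE$. Since $\Prob(d_i=j)\le6\lambda^{j-3}/j!$, a degree exceeds $\Delta$ with negligible probability. The variables $(d_i)_2-\nu d_i$ have mean zero. After truncating the degrees at $\Delta$, the bounded differences inequality shows that their sum exceeds $k^{3/4}$ in absolute value with negligible probability. As $p=\sum_Bw_B^2$, the four proportions have the listed values as their means. They change by $O(1/k)$ when a word is changed, so the same inequality applies to them.

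Hence all atypical data in $\cE$ lie in an event of negligible probability that does not depend on the first two words. Given everything else, $\cE$ prescribes the total size of these two words. By \eqref{eq:coef}, each value of this size has probability $O((1-\tau)^2)$. By Lemma~\ref{lem:llt}, conditioning on $\cE$ therefore costs only a factor $O(k)$.
\end{proof}

\subsection{Automorphisms that move many edges}

We bound the expected number of automorphisms by summing over permutations, as was done for given degrees in \cite{Bol,MW}. Here we permute half-edges instead of vertices, so that the independence of $\alpha$ and $\pi$ splits the problem in two. No bound on the maximum degree is needed.

\begin{lemma}\label{lem:large}
Let $\alpha$ be a uniform perfect matching of $2\ell$ points, let $\pi$ be an independent uniform partition of them into $v$ blocks of size at least three, and let $\bar d=2\ell/v$. For every $h\ge1$, the expected number of permutations that move exactly $h$ points and preserve both $\alpha$ and $\pi$ is at most $(C\bar d\,h^{-1/12})^h$.
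\end{lemma}

\begin{proof}
We first show that for a given partition $\pi'$ of a given set of $h$ points into $j$ blocks,
\begin{equation}\label{eq:restrict}
\Prob(\pi\text{ restricts to }\pi')\le(14\bar d)^h(2\ell)^{j-h}.
\end{equation}
Number the blocks of $\pi$ at random and write their sizes as $3+r_i$. Let $z_r$ be the sum of $\prod_i1/(r_i+3)!$ over all non-negative integer vectors with $r_1+\dots+r_v=r$. The law of $(r_i)$ is proportional to the terms of $z_{2\ell-3v}$. Since $r_i/(r_i+3)\ge1/4$ when $r_i\ge1$, we have $rz_r\ge vz_{r-1}/4$, so $z_{r-1}/z_r\le4\bar d$ for $r\le2\ell$. Also $(r_i)_{h_i}/(r_i+3)!\le1/(r_i-h_i+3)!$ for $r_i\ge h_i$. It follows that $\E\prod_i(r_i)_{h_i}\le(4\bar d)^{\sum h_i}$ for all $h_i\ge0$. Vandermonde's identity now gives
\[
\E\prod_i(r_i+3)_{h_i}\le(4\bar d+3)^{h}\le(5\bar d)^h\qquad\text{if }\sum_ih_i=h.
\]
The probability that $h$ given points lie in prescribed numbered blocks is such an expectation divided by $(2\ell)_h\ge(2\ell/e)^h$, so it is at most $(14/v)^h$. There are at most $v^j$ ways to number the blocks of $\pi'$, and \eqref{eq:restrict} follows.

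Let $\sigma$ preserve $\alpha$ and $\pi$ and move $h$ points. Then $\alpha$ restricts to a $\sigma$-invariant perfect matching $\alpha'$ of the moved points, and $\pi$ restricts to a $\sigma$-invariant partition $\pi'$ of them. A block of $\pi'$ fixed by $\sigma$ has at least two points. A block moved by $\sigma$ is a whole block of $\pi$, so it has at least three. Suppose that $\sigma$ has $c_1$ non-trivial cycles and that $\pi'$ has $c_2$ blocks, which form $c_3$ orbits. We count the triples $(\sigma,\alpha',\pi')$, using that positive integers with sum $h$ have product at most $2^h$.
\begin{itemize}
\item There are at most $(2\ell)^h2^h/c_1!$ choices of $\sigma$: list the moved points and cut the list into cycles.
\item The matching $\alpha'$ is determined by an involution on the cycles and the partner of one point in each cycle. This gives at most $4^hh^{c_1/2}$ choices. Each is contained in $\alpha$ with probability at most $1/(\ell)_{h/2}\le(e/\ell)^{h/2}$.
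\item To choose $\pi'$, first group the cycles into $c_3$ classes, one for each orbit, in at most $h^{c_1}/c_3!$ ways. For each class, choose the number $j$ of its blocks. One block determines the others, and it meets every cycle of the class in a single orbit of $\sigma^j$. This gives at most $4^hh^{c_1}/c_3!$ choices in all.
\end{itemize}
Now use \eqref{eq:restrict} and the inequality $1/c_i!\le e^hh^{-c_i}$. Since $c_2\le h/2$ and $h\le2\ell$, these triples contribute at most
\[
(C\bar d)^h\,(2\ell)^{c_2-h/2}\,h^{c_1/2-c_3}\le(C\bar d)^h\,h^{\,c_2-h/2+c_1/2-c_3}.
\]
The last exponent is a sum over the orbits of blocks. A fixed block with $i$ points contains at most $i/2$ cycles, so it contributes at most $1-i/2+i/4-1=-i/4$. An orbit of $j\ge2$ blocks with $i\ge3$ points each contains at most $i$ cycles, so it contributes at most $-(j-1)(i/2-1)\le-ij/12$. The exponent is thus at most $-h/12$. Summing over the at most $h^3$ values of $(c_1,c_2,c_3)$ completes the proof.
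\end{proof}

Let $A$ be the number of automorphisms of the kernel that move more than $h_0$ half-edges. If $v\ge k/L^2$, then $\bar d\le6L^2$, so for large $k$ the lemma gives
\begin{equation}\label{eq:A}
\E(A\mid\cE,\,V=v)\le e^{-h_0}.
\end{equation}

\subsection{Loops and double edges}

In this subsection and the next we fix typical data, so that probabilities refer to the random bijection alone. All estimates are uniform in the data.

A \emph{short cycle} of the kernel is a loop or a pair of parallel edges between two different vertices. It is \emph{forbidden} if it is a loop whose word has length at most one, or a pair of edges with empty words. The event $\cS$ holds exactly when there is no forbidden cycle. A short cycle is \emph{symmetric} if it is a loop whose word is a palindrome of length at least two, or a pair of edges whose words, read from the same vertex, are equal and non-empty. A symmetric cycle gives an involution in $\Gamma$, which reverses the loop or exchanges the two edges. These are the decorated versions of the symmetries found in the 2-core of a supercritical random graph in \cite{L88,VZ}. We call a symmetric cycle \emph{isolated} if it shares no vertex with another one, and let $Y$ be the number of isolated symmetric cycles.

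\begin{lemma}\label{lem:short}
We have $\Prob(\cS)\sim e^{-\Lambda}$ and $\beta=O(1)$. Uniformly for $0\le t\le4$,
\[
\E(t^Y\mid\cS)=e^{(t-1)\beta}+o(1).
\]
\end{lemma}

\begin{proof}
A prescribed placement of $j$ word ends has probability $1/(2\ell)_j$. So if a class of words has proportion $q+O(k^{-1/4})$, the expected number of loops that carry such a word is $q\nu/2+o(1)$. In the same way, a class of pairs of words with proportion $q+O(k^{-1/4})$ gives $q\nu^2/4+o(1)$ double edges on average. Up to $o(1)$, the expected numbers of forbidden and of symmetric cycles are therefore
\[
(1-\tau^2)\frac\nu2+(1-\tau)^2\frac{\nu^2}4=\Lambda
\qquad\text{and}\qquad \frac{\Lambda p}{1-p}=\beta .
\]
Here $\beta=O(\Lambda\tau^2)=O(1)$. Since $1/(2\ell)_j\le(e/(2\ell))^j$ for all $j\le 2\ell$, the probability of $r$ prescribed disjoint short cycles is at most $e^{4r}$ times the product of their probabilities. Hence $\E(Y)_r\le C^r$ for all $r$, and
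\begin{equation}\label{eq:16}
\E16^Y=O(1).
\end{equation}
By passing to subsequences, it suffices to treat bounded $\lambda$ and $\lambda\to\infty$.

For bounded $\lambda$, consider a fixed joint factorial moment of the numbers of forbidden and symmetric cycles. Given a placement of one short cycle, the placements that share a vertex or a word with it have total probability $O(\Delta^3/k)$. So the tuples of vertex-disjoint cycles contribute the product of the means, up to $o(1)$. The union of any other tuple has bounded size and more edges than vertices, so these tuples contribute $k^{-1+o(1)}$. The two numbers are thus asymptotically independent Poisson variables, and with high probability all symmetric cycles are isolated. The claims follow, since \eqref{eq:16} gives uniform integrability.

If $\lambda\to\infty$, then $\beta\to0$ and $\lambda\tau\to0$. We place the non-empty words first, which determines $Y$. With high probability $Y=0$ and no word of length one forms a loop. The $2\ell_0$ remaining slots form a uniformly random subset, where $\ell_0/\ell=1-\tau+O(k^{-1/4})$. Let $d_i^0$ of them belong to vertex $i$, and put $\nu_0=\sum_i(d_i^0)_2/(2\ell_0)$. This variable has mean $\lambda+O(Lk^{-1/4})$, and it changes by $O(\Delta/k)$ when two word ends are exchanged. Hence $\nu_0=\lambda+O(k^{-1/5})$ outside an event of negligible probability.

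The empty words form a uniform matching of the remaining slots. Outside the exceptional event, Theorem~\ref{thm:mckay} shows that they create no forbidden cycle with probability $\exp(-\lambda/2-\lambda^2/4+o(1))\sim e^{-\Lambda}$. By \eqref{eq:16} and the Cauchy--Schwarz inequality, we conclude that $\E(t^Y;\cS)\sim e^{-\Lambda}$ uniformly for $0\le t\le4$, as required.
\end{proof}

\subsection{Automorphisms that move few edges}

Call a non-empty set of kernel edges \emph{dense} if, in the multigraph that it forms, every vertex has degree at least two and every edge has an endpoint of degree at least three. A union of dense sets is dense. If a dense set has $r$ edges and $j$ vertices, then
\[
r\le\sum_{\deg\ge3}\deg\le3\sum(\deg-2)=6(r-j),
\]
so $j\le5r/6$. Let $S$ be the sum of $(2r)!$ over all dense sets with $r\le2h_0$ edges.

\begin{lemma}\label{lem:group}
On the event $\cS$, we have $2^Y\le|\Gamma|\le2^Y(1+S)+A$.
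\end{lemma}

\begin{proof}
The involutions of the isolated symmetric cycles have disjoint supports, which gives the lower bound.

Let $\sigma\in\Gamma$ move at most $h_0$ half-edges, and consider the multigraph formed by the moved half-edges. As in Lemma~\ref{lem:large}, its degrees are at least two, and a vertex of degree two is fixed by $\sigma$, which exchanges its two half-edges. Consequently, an edge without an endpoint of degree at least three is either a loop that is reversed or one of two parallel edges that are exchanged. Because $\sigma$ preserves the decoration and $\cS$ holds, this short cycle is symmetric. So every component is either dense, or a symmetric cycle on which $\sigma$ acts by its involution.

Remove the components that are isolated symmetric cycles. To each remaining component that is a symmetric cycle, add another symmetric cycle that meets it; the union of the two is dense. We are left with a $\sigma$-invariant set of at most $3h_0/2$ edges that is empty or dense. Now $\sigma$ is determined by the cycles that we removed, this set, and a permutation of its half-edges. There are at most $2^Y(1+S)$ such choices.
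\end{proof}

\begin{lemma}\label{lem:dense}
We have $\E(S^2\mid\cS)=o(1)$. Given $\cS$, the kernel is connected with probability $1-o(1)$.
\end{lemma}

\begin{proof}
We use a switching argument in the style of \cite{McKay} to show that, given $\cS$, any $r\le4h_0$ prescribed disjoint pairs of slots are all joined by edges with probability at most $\ell^{-r}$. Take a bijection in $\cS$ that joins all of them, and let $\{i,j\}$ be the last pair. Choose an ordered pair $(i',j')$ of joined slots that is not prescribed, such that neither slot lies at a vertex equal or adjacent to the vertex of $i$ or of $j$. There are at least $2\ell-O(\Delta^2+h_0)\ge\ell$ choices. Exchange the word ends in $j$ and $i'$.

The two new edges are not loops and are not parallel to any other edge, except possibly to each other. That happens only if both words were on loops before, in which case they are non-empty. So the new bijection is in $\cS$, and it still joins the first $r-1$ pairs. It also determines the old one, since $i'$ is now the partner of $i$. The claim follows by induction on $r$.

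Since unions of dense sets are dense, $S^2$ is at most the sum of $4^r(2r)!^2$ over the dense sets with $r\le4h_0$ edges. Choosing first the vertices and then the slots of such a set, and recalling that $h_0$ and $\Delta$ are $k^{o(1)}$, we find
\[
\E(S^2\mid\cS)\le\sum_{1\le r\le4h_0}4^r(2r)!^2\cdot r(2k)^{5r/6}(r\Delta)^{2r}\ell^{-r}\le\sum_{r\ge1}\big(k^{-1/6+o(1)}\big)^r=o(1).
\]

Every component of the kernel is dense. So if $S=0$ and the kernel is disconnected, then the slots of some set of vertices with degree sum $2r$, where $h_0<r\le\ell/2$, are matched among themselves. For a given set, this has unconditional probability $\binom\ell r/\binom{2\ell}{2r}\le\binom\ell r^{-1}$. The set consists of at most $2r/3$ out of at most $2\ell/3$ vertices. With $z=r/(\ell-r)\le1$, the number of such sets is therefore at most
\[
z^{-2r/3}(1+z)^{2\ell/3}\le(\ell+1)\binom\ell r^{2/3}.
\]
As $\binom\ell r\ge2^r$, the total probability is $O(\ell\,2^{-h_0/3})$, which is $o(\Prob(\cS))$ by Lemma~\ref{lem:short}.
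\end{proof}

\subsection{Completing the enumeration}

We now evaluate \eqref{eq:exact}, splitting the data into three classes.

First consider typical data. They satisfy $2\ell/V\le\sum_id_i^2/(2\ell)=O(L)$, so $V\ge k/L^2$ and \eqref{eq:A} applies. Given $\cE$, the event that the data are typical and $\cS$ holds has probability $(1+o(1))e^{-\Lambda}$, by Lemmas~\ref{lem:typical} and~\ref{lem:short}. Conditioned on this event,
\[
\E A=o(1),\qquad\E S^2=o(1),\qquad\E4^Y=O(1),
\]
and with high probability the kernel is connected and $A=S=0$. In that case $|\Gamma|=2^Y$ by Lemma~\ref{lem:group}. Otherwise, both $|\Gamma|^{1-s}$ and $2^{(1-s)Y}$ are at most $2^Y(1+S)+A$, so this exceptional event contributes $o(1)$ by the Cauchy--Schwarz inequality. Lemma~\ref{lem:short} with $t=2^{1-s}$ shows that typical data contribute
\begin{equation}\label{eq:typ}
(1+o(1))\exp\big(-\Lambda+(2^{1-s}-1)\beta\big)
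\end{equation}
to the expectation in \eqref{eq:exact}. Since $\kappa/(ka)=1/n$, the product of \eqref{eq:first}, $\Prob(\cE)$ and \eqref{eq:typ} is asymptotic to the right side of \eqref{eq:main}.

Next consider atypical data with $V\ge k/L^2$. We always have $|\Gamma|\le(6k)^{h_0+1}+A$. By Lemma~\ref{lem:typical} and \eqref{eq:A}, these data contribute $o(e^{-\Lambda})$ to the expectation.

Finally, we count the graphs whose kernel has $v<k/L^2$ vertices directly. For large $k$, the number of such kernels up to isomorphism is, for each $v$, at most
\[
\binom{v^2+\ell}{\ell}\le\Big(\frac{3k}{L^4}\Big)^{k+v}\le\Big(\frac{4k}{L^4}\Big)^k .
\]
The decorations of size $n$ of each kernel have total weight at most $x^{-n}\tau^v(1-\tau)^{-\ell}$. So these graphs contribute at most $k(4k/L^4)^k(1-\tau)^{-2k}x^{-n}$ to $Z_s(n,m)$. On the other hand, $\lambda\kappa=O(L^2(1-\tau)^3)$ by \eqref{eq:orders}. By \eqref{eq:first}, \eqref{eq:typ} and Lemma~\ref{lem:llt}, typical data contribute at least $(k/(CL^2))^k(1-\tau)^{2-3k}x^{-n}$ to $Z_s(n,m)$. The ratio of the two bounds tends to zero. This proves Theorem~\ref{thm:main}, and Theorem~\ref{thm:unl} follows on setting $s=0$.

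\subsection{Graphs with bounded excess}\label{sec:fixed}

For fixed $k$, the standard singularity analysis suffices. We include it because we need uniformity in $s$. Here the implied constants may depend on $k$.

\begin{lemma}\label{lem:fixed}
For each fixed $k\ge0$ there is a constant $C_k>0$ such that, uniformly for $0\le s\le\infty$,
\[
Z_s(n,n+k)\sim C_k\,a(\rho)^{-3k/2}\,n^{3k/2-1}\rho^{-n}.
\]
\end{lemma}

\begin{proof}
Write $T_j=T(x^j,js)$. For $j\ge2$, these functions are analytic and at most $1/2$ in modulus for $|x|<0.45$.

Let $k\ge1$, and let $K$ be one of the finitely many connected kernels of excess $k$. Its decorations have generating function $T^v(1-T)^{-\ell}$. By \eqref{eq:sing}, the $n$-th coefficient is asymptotic to $a(\rho)^{-\ell/2}n^{\ell/2-1}\rho^{-n}$ times a constant depending only on $\ell$. If a decoration has $|\Gamma|>1$ or does not give a simple graph, then it contains a palindrome (possibly of length $0$ or $1$) or two words that agree up to reversal. Palindromes have generating function $(1+T)/(1-T_2)$, and equal pairs have $1/(1-T_2)$. So such decorations carry a proportion $O(n^{-1/2})$ of the weight. The other decorations give each of their graphs exactly $|\aut K|$ times. The cubic kernels, for which $\ell=3k$, dominate.

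For $k=0$, the main term is $[x^n]\sum_{j\ge3}T^j/(2j)\sim\rho^{-n}/(4n)$. The error comes from graphs in which an automorphism reflects or rotates the cycle. Their generating function is dominated coefficientwise by $(1+T)^2/(1-T_2)+\sum_{j\ge2}T_j/(1-T_j)$, whose coefficients are $O(n^{-3/2}\rho^{-n})$.
\end{proof}

\section{The automorphism group of connected graphs}\label{sec:aut}

Theorem~\ref{thm:dist} will follow from the identity
\begin{equation}\label{eq:laplace}
\E|\aut\cG_s(n,m)|^{-t}=\frac{Z_{s+t}(n,m)}{Z_s(n,m)},\qquad t\ge0.
\end{equation}
Only $t\ge0$ is used, so the divergence of $T(x,s)$ for $s<0$, which led to a cut-off in \cite{OW}, causes no difficulty. From now on $s$ ranges over a fixed compact interval in $[0,\infty)$, on which constants may depend, and $\partial$ stands for $\partial/\partial s$.

\subsection{Mean and variance}

For $0<x<\rho(s)$, let $\lambda$ be given by $\tau=T(x,s)$, and define
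\begin{equation}\label{eq:musigma}
\mu=-\frac{\partial H}a,\qquad\sigma^2=\frac1a\Big(I-\frac{\kappa J^2}{a^2Q}\Big),
\end{equation}
where
\[
I=\partial^2H+2\mu\,D\partial H+\mu^2b,\qquad J=D\partial H+\mu b.
\]
In Theorem~\ref{thm:dist}, these functions are evaluated at the solution of \eqref{eq:saddle}. For $m=n$ we take the limit $x\to\rho$, in which $\kappa\to0$, $Q\to2/3$ and $\sigma^2\to I/a$.

Fix $n$ and $k>0$, and regard the solution of \eqref{eq:saddle} as a function of $s$. Put $\xi=\log x$ and
\[
f(s)=-k\log(\lambda\kappa)-n\xi .
\]
With primes now denoting derivatives in $s$, we have $g'=a\xi'+\partial H=a(\xi'-\mu)$. Since $a/\kappa=n/k$ is constant, \eqref{eq:dg} gives $(b\xi'+D\partial H)/a+\omega a(\xi'-\mu)/\kappa=0$, that is,
\begin{equation}\label{eq:xi}
\xi'=\mu-\frac{\kappa J}{a^2Q}.
\end{equation}
Using \eqref{eq:dg} once more, we find
\begin{equation}\label{eq:f}
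f'=\frac k\kappa\,g'-n\xi'=-n\mu,\qquad
f''=\frac na\big(I+J(\xi'-\mu)\big)=n\sigma^2 .
\end{equation}

\begin{lemma}\label{lem:positive}
The functions $\mu/x^2$, $\sigma^2/x^2$ and $Q$ extend to positive continuous functions on the set $\{(x,s):0\le x\le\rho(s),\ 0\le s<\infty\}$. At $x=0$ their values are $2^{-s}\log2$, $2^{-s}\log^22$ and $1/2$.
\end{lemma}

\begin{proof}
Continuity and the values at $x=0$ follow from \eqref{eq:H} and Lemma~\ref{lem:trees}, since $\kappa=O(\log(1/x))$ and $\omega\to1/2$ as $x\to0$.

Let $0<x<\rho$, and choose real $n,k>0$ with $n\kappa=ka$. Let $F$ be the sum of $\log|\aut B|$ over the trees that make up the vector $(X,W)$ in Lemma~\ref{lem:llt}. The Hessian of \eqref{eq:Psi} in all three variables is the covariance matrix of $(X,W,-F)$. It is positive definite, because $(X,W,F)$ takes each of the values $(0,0,0)$, $(1,0,0)$, $(1,1,0)$ and $(3,0,\log2)$. In particular $\det\Sigma>0$, so $Q>0$. By \eqref{eq:phi}, $f(s)-k\log2$ is the minimum of $k\Psi-n\xi-2k\zeta$ over $\xi$ and $\zeta$. Thus $f''/k$ is a Schur complement of this Hessian, and $\sigma^2>0$.

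Next, differentiate $\log T-T=\xi+H$ once and twice in the direction $(\mu,1)$ of the $(\xi,s)$-plane, keeping the direction fixed. This gives
\[
\E\log|\aut\mathcal B|=\frac{\mu a}{1-\tau},\qquad
\E\big(\log|\aut\mathcal B|-\mu|\mathcal B|\big)^2=\frac I{1-\tau}.
\]
Hence $\mu>0$ for $x<\rho$. As $x\to\rho$, both left sides stay bounded away from zero, because the two trees of size three have one and two automorphisms. If $\mu$ or $I$ vanished at $\rho$, it would be $O(\rho-x)=O((1-\tau)^2)$, a contradiction. So $\mu$ and $\sigma^2=I/a$ are positive at $x=\rho$ as well.
\end{proof}

Since $d=2+2\kappa/a$, $\lambda=2+2\kappa-2\tau$ and $a=1+O(x^2)$, we have
\begin{equation}\label{eq:ld}
\lambda=d+O(\tau).
\end{equation}
By \eqref{eq:orders} and Lemma~\ref{lem:positive}, it follows that $\mu\asymp\sigma^2\asymp x^2\asymp d^2e^{-2d}$, as stated in Theorem~\ref{thm:dist}.

\subsection{Asymptotic normality for $\log|\aut\cG_s(n,m)|$}

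Suppose that $\gamma_n\to\infty$, so that $n\sigma^2\to\infty$. Fix $\theta>0$ and put $t=\theta/(\sigma\sqrt n)$, which tends to zero. By passing to subsequences, we may assume that $k\to\infty$ or that $k$ is constant.

Let $k\to\infty$. Theorem~\ref{thm:main} says that $Z_s(n,m)\sim(2\pi n)^{-1}(k/e)^k\,\Omega(s)e^{f(s)}$ uniformly in $s$, where
\[
\Omega(s)=\sqrt{\frac{1-\tau}{(\lambda+\tau-1)Q}}\;\exp\big(-\Lambda+(2^{1-s}-1)\beta\big).
\]
By \eqref{eq:xi} we have $\xi'=O(1)$, so $x$ changes by a factor $1+o(1)$ between $s$ and $s+t$. By Lemma~\ref{lem:positive}, the same is true of $\sigma^2$ and $Q$. Moreover, $(\log\kappa)'=(\log a)'=O(x^2)$ and $d\log\kappa/d\log\lambda\asymp1$. Hence $(\log\lambda)'=O(x^2)$ and $\Lambda'=O(\lambda(1+\lambda)x^2)=O(1)$. Finally, $\beta$ is continuous on the set in Lemma~\ref{lem:positive}, with $\beta=0$ at $x=0$. It follows that $\Omega(s+t)\sim\Omega(s)$. By \eqref{eq:laplace}, \eqref{eq:f} and Taylor's theorem,
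\begin{equation}\label{eq:limit}
\E\exp\Big(-\theta\,\frac{\log|\aut\cG_s(n,m)|-\mu n}{\sigma\sqrt n}\Big)
\sim\exp\big(f(s+t)-f(s)-tf'(s)\big)\to e^{\theta^2/2}.
\end{equation}

If $k$ is constant, we use Lemma~\ref{lem:fixed} and take $f(s)=-n\log\rho(s)$ instead. Differentiating $\log\rho+H(\rho,s)=-1$ gives $f'=-n\mu$ and $f''=nI/a$, evaluated at $x=\rho$. Since $\rho-x=O(1/n)$, moving the point of evaluation to $x$ changes $\mu n$ by $O(1)$ and $\sigma^2$ by $o(1)$. So \eqref{eq:limit} holds again. Theorem~\ref{thm:laplace} now proves part (a) of Theorem~\ref{thm:dist}.

\subsection{The threshold for asymmetry}

Suppose that $\gamma_n\to\gamma<\infty$, so that $d\to\infty$. By \eqref{eq:ld}, uniformly in $s$, we have
\[
x\sim\tau\sim de^{-d},\qquad\Omega(s)\sim\sqrt{2/d}\;e^{-d/2-d^2/4}.
\]
Lemma~\ref{lem:positive} gives $n\mu\to2^{-s}\gamma\log2$, also uniformly. Integrating $f'=-n\mu$, we obtain for fixed $s,t\ge0$
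\begin{equation}\label{eq:poisson}
\frac{Z_{s+t}(n,m)}{Z_s(n,m)}\to\exp\big(2^{-s}\gamma\,(2^{-t}-1)\big).
\end{equation}
The limit is the Laplace transform of $\log2$ times a Poisson variable with mean $2^{-s}\gamma$. By \eqref{eq:laplace}, this proves part (b).

In the setting of Corollary~\ref{cor:thr}, we have $\gamma_n=d^2e^{-y_n}/\log^2n$, so $y_n\to y\in[-\infty,\infty]$ implies $\gamma_n\to e^{-y}/4$. If $y>-\infty$, then \eqref{eq:poisson} shows that $n!\,u(n,m)/c(n,m)=Z_0/Z_1\to\exp(e^{-y}/8)$, and part (b) gives the probabilities of asymmetry. If $y=-\infty$, then part (a) shows that $|\aut\cG_1(n,m)|\to\infty$ in probability, so its mean $Z_0/Z_1$ tends to infinity. The corollary follows by considering subsequences.

\section{Automorphisms of the giant component}\label{sec:giant}

Let $\mathcal C_n$ have $N_n$ vertices and $M_n$ edges. Pittel and Wormald \cite{PW} proved that there are constants $\alpha_2>\alpha_1>0$, depending on $c$, such that $(N_n-\alpha_1n,\,M_n-\alpha_2n)/\sqrt n$ converges to a centered normal vector. Given $N_n$ and $M_n$, the isomorphism class of $\mathcal C_n$ is distributed as $\cG_1(N_n,M_n)$.

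Take $s=1$ and regard $\mu$ and $\sigma^2$ as functions of the ratio of edges to vertices. They are smooth on $(1,\infty)$. Put $\mu_c=\alpha_1\mu(\alpha_2/\alpha_1)>0$ and write
\[
\frac{\log|\aut\mathcal C_n|-\mu_cn}{\sqrt n}
=\frac{\log|\aut\mathcal C_n|-N_n\,\mu(M_n/N_n)}{\sqrt n}
+\frac{N_n\,\mu(M_n/N_n)-\mu_cn}{\sqrt n}.
\]
Theorem~\ref{thm:dist}(a) holds along every sequence of orders and sizes whose ratio tends to $\alpha_2/\alpha_1$. Hence the conditional law of the first term, given $(N_n,M_n)$, converges in probability to the centered normal law with variance $\alpha_1\sigma^2(\alpha_2/\alpha_1)>0$. The second term is a function of $(N_n,M_n)$, and it has a centered normal limit by Taylor's theorem. The two terms therefore converge jointly to independent normal variables, which proves Corollary~\ref{cor:giant}.

\begin{thebibliography}{99}\small

\bibitem{AKM} M. Anastos, M. Kwan, B. Moore, Smoothed analysis for graph isomorphism, preprint (2024).

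\bibitem{BCM} E. A. Bender, E. R. Canfield, B. D. McKay, The asymptotic number of labeled connected graphs with a given number of vertices and edges, \emph{Random Structures Algorithms} 1 (1990), 127--169.

\bibitem{Bol} B. Bollob\'as, The asymptotic number of unlabelled regular graphs, \emph{J. London Math. Soc.} (2) 26 (1982), 201--206.

\bibitem{BGS} L. Brick, P. Gao, A. Southwell, The threshold of symmetry in random graphs with specified degree sequences, arXiv:2004.01794.

\bibitem{ER} P. Erd\H{o}s, A. R\'enyi, Asymmetric graphs, \emph{Acta Math. Acad. Sci. Hungar.} 14 (1963), 295--315.

\bibitem{FS} P. Flajolet, R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{HRS} F. Harary, R. W. Robinson, A. J. Schwenk, Twenty-step algorithm for determining the asymptotic number of trees of various species, \emph{J. Austral. Math. Soc.} 20 (1975), 483--503.

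\bibitem{HS} R. van der Hofstad, J. Spencer, Counting connected graphs asymptotically, \emph{European J. Combin.} 27 (2006), 1294--1320.

\bibitem{ISZ} M. Isaev, A. Southwell, M. Zhukovskii, Distribution of tree parameters by martingale approach, arXiv:1912.09838.

\bibitem{JKLP} S. Janson, D. E. Knuth, T. {\L}uczak, B. Pittel, The birth of the giant component, \emph{Random Structures Algorithms} 4 (1993), 233--358.

\bibitem{LM} N. Linial, J. Mosheiff, On the rigidity of sparse random graphs, \emph{J. Graph Theory} 85 (2017), 466--480.

\bibitem{L88} T. {\L}uczak, The automorphism group of random graphs with a given number of edges, \emph{Math. Proc. Cambridge Philos. Soc.} 104 (1988), 441--449.

\bibitem{L90} T. {\L}uczak, On the number of sparse connected graphs, \emph{Random Structures Algorithms} 1 (1990), 171--173.

\bibitem{L91} T. {\L}uczak, How to deal with unlabeled random graphs, \emph{J. Graph Theory} 15 (1991), 303--316.

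\bibitem{McD} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics 1989}, Cambridge University Press, 148--188.

\bibitem{McKay} B. D. McKay, Asymptotics for symmetric 0-1 matrices with prescribed row sums, \emph{Ars Combin.} 19A (1985), 15--25.

\bibitem{MW} B. D. McKay, N. C. Wormald, Automorphisms of random graphs with specified vertices, \emph{Combinatorica} 4 (1984), 325--338.

\bibitem{MRS} A. Mukherjea, M. Rao, S. Suen, A note on moment generating functions, \emph{Statist. Probab. Lett.} 76 (2006), 1185--1189.

\bibitem{Ols} C. Olsson, The probability of random trees being isomorphic, preprint.

\bibitem{OW} C. Olsson, S. Wagner, The distribution of the number of automorphisms of random trees, arXiv:2211.12801.

\bibitem{Otter} R. Otter, The number of trees, \emph{Ann. of Math.} (2) 49 (1948), 583--599.

\bibitem{dP} \'E. de Panafieu, Analytic combinatorics of connected graphs, \emph{Random Structures Algorithms} 55 (2019), 427--495; see also Counting connected graphs with large excess, arXiv:1604.07307.

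\bibitem{PW} B. Pittel, N. C. Wormald, Counting connected graphs inside-out, \emph{J. Combin. Theory Ser. B} 93 (2005), 127--172; corrigendum, 98 (2008), 835--837.

\bibitem{VZ} O. Verbitsky, M. Zhukovskii, Canonical labeling of sparse random graphs, arXiv:2409.18109.

\bibitem{W71} E. M. Wright, Graphs on unlabelled nodes with a given number of edges, \emph{Acta Math.} 126 (1971), 1--9.

\bibitem{W74} E. M. Wright, Graphs on unlabelled nodes with a large number of edges, \emph{Proc. London Math. Soc.} (3) 28 (1974), 577--594.

\bibitem{W77} E. M. Wright, The number of connected sparsely edged graphs, \emph{J. Graph Theory} 1 (1977), 317--330.

\bibitem{W80} E. M. Wright, The number of connected sparsely edged graphs III. Asymptotic results, \emph{J. Graph Theory} 4 (1980), 393--407.

\end{thebibliography}

\end{document}
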